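\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ty}{\mathfrak t}
\newcommand{\e}{\epsilon}
\newcommand{\bd}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}

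\title[Equivariant minimal hypersurfaces of large area]{Equivariant minimal hypersurfaces of large area in a prescribed homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act isometrically on a closed Riemannian manifold, with orbits of codimension between $3$ and $7$. We show that every nonzero $G$-homology class of local $G$-boundaries contains $G$-connected embedded minimal hypersurfaces of arbitrarily large area, for every invariant metric. The same holds for the zero class if the orbit codimensions are all at most $4$ or all equal to $6$. In the remaining cases it can fail only if there are one-sided, degenerate stable minimal hypersurfaces of a special kind with unbounded area. The proof uses the Allen--Cahn flow to produce minimal hypersurfaces that cross the stable ones.
\end{abstract}

\maketitle

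\section{Introduction}

\subsection{Background and motivations}

Yau \cite{Yau} conjectured that every closed Riemannian three-manifold contains infinitely many minimal surfaces. For hypersurfaces in dimensions $3\le n+1\le 7$, this was proved by Marques--Neves \cite{MN} under the Frankel property, by Irie--Marques--Neves \cite{IMN} for generic metrics, and by Song \cite{Song} for all metrics. Song's theorem prescribes neither the homology class nor the size of the hypersurfaces. Connected minimal hypersurfaces of arbitrarily large area were found by Chodosh--Mantoulidis \cite{CMarea} for bumpy metrics. Stevens--Sun \cite{StS} found them for metrics with at most countably many stable minimal hypersurfaces, and for analytic metrics.

Now let a compact Lie group $G$ act by isometries on a closed connected manifold $(M^{n+1},g)$. Denote by $k_-$ and $k_+$ the least and the greatest codimension of an orbit. We always assume
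\begin{equation}\label{star}
3\le k_-\le k_+\le 7. \tag{$\star$}
\end{equation}
We use the terminology of Li--Wang \cite{LW}. An invariant mod $2$ cycle is a \emph{local $G$-boundary} if near each orbit it bounds an invariant set. Two such cycles are \emph{$G$-homologous} if they differ by the boundary of an invariant set, and the classes form a group $\mc H^G(M;\mb Z_2)$. A \emph{minimal realization} of a class is a closed embedded minimal $G$-hypersurface that belongs to it with multiplicity one. A $G$-hypersurface is \emph{$G$-connected} if $G$ permutes its components transitively. It is then \emph{$(G,2)$-sided} if it has an invariant unit normal, and \emph{$(G,1)$-sided} otherwise.

\begin{conjecture}[{\cite[Conjecture 1.3]{Wmult}, \cite[Conjecture 1.4]{LW}, for local $G$-boundaries}]\label{conj}
Every $\alpha\in\mc H^G(M;\mb Z_2)$ has infinitely many minimal realizations.
\end{conjecture}

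T.~Wang \cite{Wmult} proved this for $G$-bumpy metrics and for positive Ricci curvature, by extending Zhou's multiplicity one theorem \cite{Zhou}. For general metrics, Li--Wang \cite[Theorem 1.6]{LW} proved it when $M$ has only finitely many $(G,1)$-sided minimal hypersurfaces. Their realizations may be disconnected and may have bounded area. They ask whether $G$-connected ones exist \cite[\S1.3]{LW}.

\subsection{Statement of the main results}

A stable $(G,1)$-sided minimal hypersurface $\Sigma$ is surrounded by a natural family of two-sided leaves, at distance comparable to a parameter $\tau$. We say that $\Sigma$ \emph{expands to order $j$} if their areas are $2\Area(\Sigma)-c\tau^j+o(\tau^j)$ with $c>0$. We call $\Sigma$ \emph{exceptional} if it meets every stable minimal $G$-hypersurface and expands to an order $j$ with
\[
k_-\le j+1\le k_+ .
\]
Here stability refers to the two-sided cover; see Section \ref{sec:stable}. The order is always even and at least $4$. So an exceptional hypersurface has a degenerate stable double cover, and $j+1\in\{5,7\}$.

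\begin{theorem}\label{main}
Let $(M,g)$ and $G$ satisfy \eqref{star}, and let $\alpha\in\mc H^G(M;\mb Z_2)$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\alpha\ne0$;
\item[(ii)] $k_+\le4$, or $k_-=k_+=6$;
\item[(iii)] the exceptional hypersurfaces of $(M,g)$ have bounded area.
\end{itemize}
Then $\alpha$ has $G$-connected minimal realizations of arbitrarily large area.
\end{theorem}

Case (iii) contains the theorem of Li--Wang and adds connectedness and unbounded area to its conclusion. Cases (i) and (ii) assume nothing about the metric. Under (ii) there are no exceptional hypersurfaces, so Conjecture \ref{conj} holds in full. This covers every action satisfying \eqref{star} on a manifold of dimension $3$ or $4$. For the trivial group we obtain the following.

\begin{corollary}
Let $M^{n+1}$ be a closed connected Riemannian manifold with $3\le n+1\le7$. Every nonzero class in $H_n(M;\mb Z_2)$ contains connected embedded minimal hypersurfaces of arbitrarily large area. If $n+1\in\{3,4,6\}$, so does the zero class.
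\end{corollary}

For instance, every metric on a lens space $L(p,q)$ with $p$ even has connected one-sided minimal surfaces of arbitrarily large area, and also connected separating ones. In particular this answers \cite[Question 1.12]{LW}.

In \cite{Wmult,LW} the conjecture is posed for the class of an arbitrary $G$-hypersurface. Some restriction on the class is necessary.

\begin{example}
Let $G=\mb Z_2$ act on the round $S^3$ by reflection in an equator $\Sigma_0$. The reduced boundary of an invariant set meets $\Sigma_0$ in a null set. Hence every hypersurface $G$-homologous to $\Sigma_0$ contains $\Sigma_0$. By Frankel's theorem, $\Sigma_0$ is the only minimal realization of its class.
\end{example}

\subsection{Further questions}

We do not prove Conjecture \ref{conj} in all cases. What remains is the following.

\begin{question}
Suppose that $[k_-,k_+]$ contains $5$ or $7$, and that $M$ has exceptional hypersurfaces of unbounded area. Does the zero class have infinitely many minimal realizations?
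\end{question}

We do not know whether such metrics exist. Our method stops there because a catenoidal neck of size $\tau$ around an orbit of codimension $k$ has area of order $\tau^{k-1}$. This can balance the term $-c\tau^j$ when $k=j+1$.

\subsection{Overview of proof}

We represent $\alpha$ by invariant sections of a line bundle and use the Allen--Cahn energy; compare \cite{Gua,GG,GL,CGM}. The $\mb Z_2$-index $i(a)$ of the sublevel set at height $a$ grows at least like $a^3$.

The main step is in Section \ref{sec:cross}. For a bumpy metric, an interface that does not cross a stable minimal hypersurface will not cross it later in the gradient flow. We show that in a short energy interval at height $b$, such interfaces account for an increase of $i$ by at most $Cb$. Any larger increase produces a minimal hypersurface that crosses the stable ones, and it must be $G$-connected. It has multiplicity one by Section \ref{sec:AC}. Flow-invariant sets are a classical tool for finding sign-changing solutions \cite{LS}. Related barriers appear in the min-max constructions of Montezuma \cite{Mon} and Song \cite{Song2}. Our way of counting is modelled on Ky Fan's lemma \cite{Fan}.

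For a general metric, multiplicity can reappear on degenerate stable hypersurfaces. In Section \ref{sec:main} we choose the approximating metrics so that, if the theorem fails, this happens only on finitely many hypersurfaces. A perturbation in the spirit of \cite{IMN} and a count as in \cite{MN} then give $i(a)=O(a^2)$, a contradiction.

\section{Preliminaries}

All metrics are smooth, $G$-invariant, and lie in a fixed small $C^4$-neighborhood $\mc U$ of $g$. Unless stated otherwise, hypersurfaces are nonempty, closed and embedded. We write $|\Sigma|$ for the varifold and $\llbracket\Sigma\rrbracket$ for the mod $2$ cycle of $\Sigma$, and $B_r(A)$ for the $r$-neighborhood of a set $A$. Fix a lower bound $a_0>0$ for the areas of minimal hypersurfaces of metrics in $\mc U$.

\subsection{Group actions and homology classes}

We need three facts about orbits.
\begin{itemize}
\item[(O1)] Every orbit is covered by $Cr^{k_--n-1}$ balls of radius $r\le1$.
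\item[(O2)] Every invariant measure $\mu$ satisfies $\mu(B_r(x))\le Cr^{n+1-k_+}\mu(M)$.
\item[(O3)] An invariant set of Hausdorff dimension at most $n-7$ is empty.
\end{itemize}
For (O1), embed $M$ equivariantly in a representation of $G$. The orbits are fibers of one polynomial map, so they are algebraic sets of bounded degree and of dimension at most $n+1-k_-$, and \cite{Wong} applies. For (O2), fix $x_0$ and choose an $(n+1-k_+)$-dimensional subspace of the Lie algebra that injects into $T_{x_0}M$. On a small ball in this subspace, $\xi\mapsto\exp(\xi)x$ is uniformly bi-Lipschitz for $x$ near $x_0$. So $B_r(x)$ has $cr^{k_+-n-1}$ disjoint translates. Finally, (O3) holds because orbits have dimension at least $n-6$.

Fix $\alpha\in\mc H^G(M;\mb Z_2)$ and $T_0\in\alpha$. Cover $M$ by finitely many open $G$-sets $U_i$ in which $T_0=\bd\Omega_i$ with $\Omega_i$ invariant. An open $G$-set is \emph{small} if it lies in some $U_i$. Put $s_i=2\cdot\mathbf 1_{\Omega_i}-1$. By the constancy theorem the functions $s_is_j$ are locally constant. They are the transition functions of a flat Euclidean $G$-line bundle $\mc L$, which is equivariantly trivial over small sets. The $s_i$ define an invariant BV section $s_0$ of unit length with jump set $T_0$. Any other such section is $s_0(2\cdot\mathbf 1_\Omega-1)$ with $\Omega$ invariant. Thus \emph{the elements of $\alpha$ are exactly the jump sets of invariant unit BV sections of $\mc L$}.

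\subsection{Stable equivariant hypersurfaces}\label{sec:stable}

Let $\Sigma$ be a minimal $G$-hypersurface. Let $\wh\Sigma$ be its unit normal bundle, with deck involution $\iota$. We use Fermi coordinates $(y,z)\in\wh\Sigma\times(-r,r)$. They cover $B_r(\Sigma)$ twice, identifying $(y,z)$ with $(\iota y,-z)$. A $G$-connected $\Sigma$ is $(G,1)$-sided exactly when $\wh\Sigma$ is $G$-connected. Mean curvature is $H=\Div\nu$.

Put $q=|A|^2+\Ric(\nu,\nu)$. We call $\Sigma$ \emph{stable} in an open set if $\int_\Sigma|\nabla\varphi|^2-q\varphi^2\ge0$ for all \emph{functions} $\varphi$ compactly supported there. Thus $\Sigma$ is stable in $M$ exactly when $\wh\Sigma$ is stable in the usual sense. A \emph{Jacobi function} is a solution of $\Delta\varphi+q\varphi=0$. We call a metric \emph{bumpy} if there is no nonzero invariant Jacobi function on any $\wh\Sigma$. Bumpy metrics are $C^\infty$-dense among invariant metrics by \cite[Theorem 1.3]{Windex}.

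A \emph{concave domain} is a compact $G$-domain with smooth nonempty boundary on which $H<0$ for the outer normal. Suppose $\Sigma$ is $G$-connected. Let $\lambda$ be the first eigenvalue of $-\Delta-q$ on $\Sigma$, and $\phi>0$ an invariant eigenfunction. For the normal pointing away from $\Sigma$,
\begin{equation}\label{level}
H=c\lambda\phi+O(c^2)\qquad\text{on }\{|z|=c\phi\}.
\end{equation}
If $\lambda<0$, then $\Sigma$ has arbitrarily thin concave neighborhoods with boundary area less than $2\Area(\Sigma)$. If $\lambda>0$, we call $\Sigma$ \emph{strictly stable}. In that case the complement of $\{|z|<c\phi\}$ is concave for small $c$. Moreover, by the maximum principle, a stationary varifold supported near $\Sigma$ is supported in $\Sigma$.

Let $\mc S_L(h)$ be the set of $G$-connected stable minimal hypersurfaces of $h$ with area at most $L$.

\begin{lemma}\label{curv}
The stable minimal $G$-hypersurfaces of all metrics in $\mc U$ satisfy a uniform bound $|A|\le C$. Each $\mc S_L(h)$ is compact in the Hausdorff distance. If $S_j\to S$ in $\mc S_L(h)$ and $S_j\ne S$, then $S_j\cap S=\emptyset$ for large $j$. If $h$ is bumpy, $\mc S_L(h)$ is finite and its members are strictly stable.
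\end{lemma}

\begin{proof}
We use the stable Bernstein theorem: a complete connected two-sided stable minimal immersed hypersurface in $\mb R^k$, $3\le k\le7$, is flat. See \cite{FCS,CL,CLMS,Maz} for $k\le6$, and the recent preprint \cite{HLW} for $k=7$, which we need only if $k_+=7$.

If the bound fails, rescale at points $x_j\to x$ of maximal curvature. A subsequence converges to a complete nonflat minimal immersion in $\mb R^{n+1}$. The normalized first eigenfunctions converge to a positive Jacobi function, so its universal cover is stable. The vector fields generated by $G$ converge to constant tangent fields that span $T_x(G\cdot x)$. Hence the limit is the product of a Euclidean space with a stable hypersurface of $\mb R^k$, where $k\le k_+$. This is a contradiction.

Compactness follows. The lift of $S_j$ to $\wh S\times(-r,r)$ is a union of ordered graphs. If $S_j\ne S$, none of them vanishes identically on a component of $\wh S$. If one had a zero, we could normalize it and obtain a nonzero Jacobi function with a zero on a component of $\wh S$, contrary to stability. Finally, if $h$ is bumpy then $\lambda\neq 0$, so each member of $\mc S_L(h)$ is strictly stable and hence isolated.
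\end{proof}

\begin{lemma}\label{sep}
Let $M'$ be obtained from $M$ by removing the interior of a concave domain, or by cutting along a minimal $G$-hypersurface. Let $\bd M'=\bd_1\sqcup\bd_2$ with $\bd_i$ closed and invariant, and suppose that some component of $M'$ meets both. Then there is an invariant hypersurface of least area among those separating $\bd_1$ from $\bd_2$. Each of its $G$-components is either a minimal $G$-component of $\bd M'$ or a stable minimal hypersurface in the interior.
\end{lemma}

\begin{proof}
Attach collars to $\bd M'$. Minimize perimeter among sets that contain the collar of $\bd_1$ and miss that of $\bd_2$. The minimum is positive. The union of two minimizers is a minimizer, so there is a largest one, and it is invariant. Since $\bd M'$ is weakly mean convex, the maximum principle \cite{SW,Wh} gives the alternative. The singular set is empty by (O3).
\end{proof}

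Now let $\Sigma$ be $G$-connected and stable, and fix a $G$-component of $\wh\Sigma$. On its invariant functions, the eigenvalue $\lambda\ge0$ is simple and the other eigenvalues are positive. The implicit function theorem gives a unique smooth family of small invariant functions $f_\tau=\tau\phi+O(\tau^2)$, with $f_\tau-\tau\phi\perp\phi$, whose graphs satisfy
\begin{equation}\label{fol}
H=\gamma(\tau)\phi
\end{equation}
for the upward normal and a smooth real function $\gamma$; compare \cite[Lemma 2.13]{LW}. These graphs form a foliation, and the derivative of their area has the sign of $\gamma$.

If $\Sigma$ is $(G,1)$-sided, uniqueness shows that $f_{-\tau}=-f_\tau\circ\iota$ and that $\gamma$ is odd. Then $\Sigma$ \emph{expands to order $j$} if $\gamma(\tau)=-c\tau^{j-1}+O(\tau^j)$ with $c>0$. Since $\gamma'(0)=\lambda\ge0$, such a $j$ is even and at least $4$.

\begin{lemma}\label{twosided}
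Let $\Sigma$ be a $G$-connected, $(G,2)$-sided stable minimal hypersurface that meets every stable minimal $G$-hypersurface and every concave domain. Then $\Sigma$ realizes the zero class.
\end{lemma}

\begin{proof}
Otherwise the manifold $M'$ obtained by cutting along $\Sigma$ is $G$-connected, and its boundary consists of two copies of $\Sigma$. If $\tau\gamma(\tau)>0$ at some point on each side of $0$, the region outside the two corresponding leaves is a concave domain missing $\Sigma$. So we may assume that $\gamma\le0$ on an interval $(0,\tau_0)$. If $\gamma\equiv0$ there, the leaves are stable minimal hypersurfaces missing $\Sigma$. If not, some leaf has less area than $\Sigma$. The minimizer of Lemma \ref{sep} then lies in the interior of $M'$, so it is stable and misses $\Sigma$. Each case is a contradiction.
\end{proof}

\subsection{Compactness}

\begin{definition}
A minimal $G$-hypersurface has \emph{local index at most $p$} if it is stable in at least one of any $p+1$ disjoint small open $G$-sets. A varifold $m|\Gamma|$ is \emph{$(h,p)$-admissible} if $\Gamma$ is a $G$-connected $h$-minimal hypersurface of local index at most $p$, $m$ is a positive integer, $m\llbracket\Gamma\rrbracket\in\alpha$, and either $m=1$ or $\Gamma$ is stable.
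\end{definition}

The next lemma is an equivariant form of Sharp's theorem \cite{Sharp}; compare \cite{Windex}.

\begin{lemma}\label{cpt}
Let $h_j\to h$ smoothly, and let $m_j|\Gamma_j|$ be $(h_j,p)$-admissible with bounded mass. Then a subsequence converges to an $(h,p)$-admissible varifold $m|\Gamma|$. Moreover $\Gamma_j\to\Gamma$ in the Hausdorff distance, and smoothly with multiplicity away from a union $Y$ of at most $p$ orbits.
\end{lemma}

\begin{proof}
After passing to a subsequence there is such a set $Y$, outside which every point has a neighborhood where $\Gamma_j$ is stable for large $j$. By \cite{SS} and (O3), the convergence is smooth off $Y$. The limit inherits the bound on the local index. It is therefore stable in a punctured tube around each orbit of $Y$, since otherwise it would be unstable in $p+1$ disjoint annuli. The set $Y$ has finite $\mc H^{n-2}$-measure, so it has zero capacity in the limit.

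By Wickramasekera's theorem \cite{Wic}, a stationary integral varifold with stable regular part and $\mc H^{n-1}$-null singular set is smooth off a set of dimension $n-7$. So the limit is smooth by (O3). The monotonicity formula gives Hausdorff convergence, so $\Gamma$ is $G$-connected. The cycles $m_j\llbracket\Gamma_j\rrbracket$ converge to $m\llbracket\Gamma\rrbracket$, and $\alpha$ is closed.

Let $m\ge2$. If $m_j\ge2$ for infinitely many $j$, stability passes to the limit. Otherwise $\Gamma_j$ has at least two sheets. The normalized distance between the outermost ones converges to a positive Jacobi function on $\Gamma\setminus Y$. Hence $\Gamma$ is stable.
\end{proof}

\section{Equivariant phase transitions}\label{sec:AC}

\subsection{The index of sublevel sets}

Let $X$ be the Hilbert space of invariant sections of $\mc L$ in a Sobolev space of order high enough that $X\subset C^2$. Put $W(u)=(1-u^2)^2/4$ and $\sigma_0=\int_{-1}^1\sqrt{2W}$. For a metric $h$, define
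\[
e(u)=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\qquad \mu_u=\sigma_0^{-1}e(u)\,d\Vol,\qquad E^h_\e(u)=\mu_u(M).
\]
Critical points in $X$ solve $\e^2\Delta u=W'(u)$ and satisfy $|u|\le1$. Their Morse index in $X$ is called the \emph{$G$-index}. Results on scalar solutions apply on the double cover that trivializes $\mc L$.

For an open symmetric set $O\subset X\setminus\{0\}$, let $w\in H^1(O/\pm;\mb Z_2)$ be the class of the double cover. Let $\ind O$ be the least $k$ with $w^k=0$. This index is monotone under odd maps and subadditive under unions, and it is detected on compact subsets. Set
\[
i_h(a)=\limsup_{\e\to0}\ \ind\{E^h_\e<a\}.
\]

\begin{lemma}\label{index}
\begin{itemize}
\item[(a)] $i_h(a)$ is finite, and $i_g(a)\ge ca^3$ for large $a$.
\item[(b)] Given $\kappa>1$, we have $i_{h}(a)\le i_{h'}(\kappa a)$ for all $a$ if $h$ and $h'$ are sufficiently $C^0$-close.
\item[(c)] Let $f:M\to[0,1]$ be smooth, invariant and equal to $1$ on a ball, and put $g_\eta=e^{2\eta f}g$. There is $c_1>0$ such that $i_{g_\eta}(a+c_1\eta)\le i_g(a)+1$ for all $a,\eta\ge0$.
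\end{itemize}
\end{lemma}

\begin{proof}
(a) By Modica--Mortola compactness, sequences with bounded energy and $\e\to0$ subconverge in $L^1$ to unit sections. Hence there is $k=k(a)$ such that, for small $\e$, the projection onto the first $k$ eigensections of $\Delta$ has no zero in $\{E_\e^h<a\}$. Thus $i_h(a)\le k$.

By \cite[Theorem 1.5]{Wdens} (see \cite[(3.5)]{LW}), for each $p$ there is a $p$-sweepout by boundaries of invariant sets with mass at most $Cp^{1/k_-}$. Pass to its double cover and multiply by $s_0$. We obtain an odd $L^1$-continuous family of invariant unit sections $s$ with $|Ds|(M)\le Cp^{1/3}$, whose parameter space has $w^p\ne0$. The heat regularization $u=e^{\e^2\Delta}s$ satisfies
\[
\e|\nabla u|\le C,\qquad W(u)\le|u-s|,\qquad \|\nabla u\|_{L^1}+\e^{-1}\|u-s\|_{L^1}\le C|Ds|(M).
\]
So $E^g_\e(u)<Cp^{1/3}$, and $i_g(Cp^{1/3})>p$.

(b) The energies satisfy $E^{h'}_\e\le\kappa E^h_\e$.

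(c) Trivialize $\mc L$ over a small ball $B\subset\{f=1\}$. Since $n\ge2$, we have $E^{g_\eta}_\e(u)\ge E^g_\e(u)+\eta\mu_u(B)$. If $\int_Bu=0$ and $\e$ is small, then $\mu_u(B)\ge c_1$ by compactness and the relative isoperimetric inequality. So $\{E_\e^{g_\eta}<a+c_1\eta\}$ lies in the union of $\{E^g_\e<a\}$ and $\{\int_Bu\ne0\}$. The last set has index one.
\end{proof}

\subsection{Multiplicity one}

For trivial $G$ and $\mc L$, the following result is due to Chodosh--Mantoulidis \cite{CM} in dimension $3$, and to Liu--Luo--Wang--Wei--Wei--Wu \cite{Liu} in dimensions up to $7$. Our ambient dimension is not bounded, so we give a direct proof. It uses the stability inequalities of Tonegawa \cite{Ton05} and a weighted discrepancy bound of the kind found in \cite{Liu}. The decomposition into sheets follows the idea of \cite{SS}.

\begin{proposition}\label{mult}
Let $h$ be bumpy. Let $u_j\in X$ be critical points of $E^h_{\e_j}$ with $\e_j\to0$ and $G$-index at most $p$, and suppose that $\mu_{u_j}$ converges to a finite measure $\mu\ne0$. Then $\mu$ is the area measure of a minimal realization of $\alpha$ with local index at most $p$.
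\end{proposition}

\begin{proof}
By \cite{HT} and its Riemannian version in \cite{Gua}, the following hold along a subsequence. The diffuse varifolds converge to a stationary integral varifold with weight $\mu$. We have $|u_j|\to1$ locally uniformly off $\spt\mu$. The $u_j$ converge in $L^1$ to a unit section that jumps exactly where the multiplicity is odd. Finally,
\begin{equation}\label{tail}
\lim_{b\to1}\limsup_{j\to\infty}\mu_{u_j}(\{|u_j|>b\})=0 .
\end{equation}

In a small open $G$-set, replacing a test function $\varphi$ by $(\int_G\varphi(\mathsf gx)^2d\mathsf g)^{1/2}$ does not increase the second variation. So $u_j$ is stable, under all variations, in one of any $p+1$ disjoint small open $G$-sets. We may thus assume that the $u_j$ are locally stable outside a union $Y$ of at most $p$ orbits. Limits of stable solutions are stable, and smooth off a set of dimension $n-7$ \cite{Ton05,TW,Gua}. As in Lemma \ref{cpt}, it follows that $\spt\mu$ is a smooth minimal hypersurface of local index at most $p$.

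It remains to exclude a $G$-component $\Sigma$ of multiplicity $m\ge2$. We drop the index $j$. We work in $N=\wh\Sigma\times(-r,r)$, with $r$ so small that $B_{3r}(\Sigma)\setminus\Sigma$ misses $Y\cup\spt\mu$. Let $N'$ denote the part of $N$ over an arbitrary relatively compact domain in $\wh\Sigma\setminus Y$. Constants may depend on $N'$. Elliptic estimates give $\e|\nabla u|+\e^2|\nabla^2u|\le C$.

\medskip
\noindent{\bf Step 1.} {\it The discrepancy $P=W(u)-\frac{\e^2}2|\nabla u|^2$.}

Choose $K>0$ with $\Ric\ge-K$, and put $\beta(u)=K\e^2(1-u^2)$. At a positive maximum of $-P-\beta(u)$, the vector $\nabla u$ is an eigenvector of $\e^2\nabla^2u$ with eigenvalue $W'+\beta'$. Since $\beta'W'\ge0$, Bochner's formula gives there
\[
\Delta(-P-\beta(u))\ge\e^{-2}\beta'(W'+\beta')+K\e^2|\nabla u|^2>0,
\]
which is impossible. Hence
\begin{equation}\label{modica}
P\ge-K\e^2(1-u^2).
\end{equation}

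Let $J=-\e\Delta+\e^{-1}W''(u)$, with quadratic form $\mc Q$. For a cutoff $\zeta$,
\[
\mc Q(\zeta\psi)=\int\e\psi^2|\nabla\zeta|^2+\zeta^2\psi J\psi .
\]
A computation gives $J(1-u^2)=-4P/\e$. We apply stability with $\psi=1-u^2$, using \eqref{modica} and $\int(1-u^2)^2\le C\e$, and then with $\psi=|\nabla u|$. This yields
\begin{equation}\label{PB}
\int_{N'}(1-u^2)|P|\le C\e^3,\qquad \int_{N'}\e\mc B\le C,\quad\text{where }\mc B=|\nabla^2u|^2-|\nabla|\nabla u||^2 .
\end{equation}

Let $\nu$, $A$, $H$ refer to the level sets of $u$. We have
\[
\bd_\nu P=\e^2|\nabla u|^2H,\qquad \Delta P=\e^2\big((\Delta u)^2-|\nabla^2u|^2-\Ric(\nabla u,\nabla u)\big).
\]
Call a point of $\{|u|\le0.9\}$ \emph{slow} if $\e^2|\nabla u|^2\le W(u)$. At slow points $P\ge c$. At the other points $\e|\nabla u|\ge c$, and we use $\Delta u-u_{\nu\nu}=H|\nabla u|$ and $|\nabla^2u|^2-u_{\nu\nu}^2\le2\mc B$. In both cases
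\[
|\Delta P|\le C\big(\e^{-1}|\nabla P|+\e^{-2}|P|+\e^2\mc B+\e^2|\nabla u|^2\big)\qquad\text{on }\{|u|\le0.9\}.
\]
Apply the interior $W^{1,1}$ estimate on balls of radius $c\e$ centered in $\{|u|\le\frac12\}$, and sum. By \eqref{PB},
\begin{equation}\label{gradP}
\int_{N'\cap\{|u|\le1/2\}}|\nabla P|\le C\e^2 .
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it A good level set.}

In a Fermi chart let $v=(u_1,\dots,u_n)$ be the vector of $y$-derivatives of $u$. The varifold convergence gives $\int\e|v|^2\to0$. Differentiating the equation gives
\[
Ju_a=\e\,\bd_ah^{bc}\,u_{bc}+O(\e|\nabla u|),\qquad a,b,c\le n.
\]
Since $2u_au_{bc}=\bd_b(u_au_c)+\bd_c(u_au_b)-\bd_a(u_bu_c)$, integration by parts shows that $\mc Q(\zeta u_a)\le C\int\e|v||\nabla u|\to0$. Subtracting $\mc Q(\zeta|v|)\ge0$ from the sum over $a$, we get
\begin{equation}\label{horiz}
\int\e\zeta^2\mc D\to0,\qquad\text{where }\mc D=|\nabla v|^2-|\nabla|v||^2 .
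\end{equation}

Where $v\ne0$, the function $\mc D$ is the sum of $|\nabla\bd_\xi u|^2$ over an orthonormal basis $\{\xi\}$ of $v^\perp\subset\mb R^n$. These $n-1$ directions are tangent to the level set. So $\mc D$ controls all entries of $A$ except one diagonal entry, which is determined by $H$. That is,
\[
|A|\le C\big(|H|+\mc D^{1/2}|\nabla u|^{-1}+1\big)\qquad\text{where }v\ne0 .
\]
At slow points we use instead $|A||\nabla u|\le C\e^{-2}|P|$. At the other points of $\{|u|\le\frac12\}$ we have $|H||\nabla u|\le C\e^{-1}|\nabla P|$. By \eqref{PB}--\eqref{horiz}, there are therefore functions $b_1,b_2\ge0$ on $N'\cap\{|u|\le\frac12\}$ with
\[
|H|\le b_1,\qquad |A|\le b_1+b_2+C\ \text{ where }v\ne0,\qquad \int b_1|\nabla u|\le C\e,\qquad\int b_2^2|\nabla u|\to0 .
\]
By the coarea formula we can choose regular values $s=s_j\in(\frac14,\frac12)$ such that $\Gamma=\{|u|=s\}\subset N$ satisfies
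\begin{equation}\label{good}
\Area(\Gamma)\le C,\qquad\int_{\Gamma\cap N'}b_1\le C\e,\qquad\int_{\Gamma\cap N'}b_2^2\to0 .
\end{equation}
Using Chebyshev's inequality with summable weights, we arrange this simultaneously for all $N'$ in an exhaustion.

\medskip
\noindent{\bf Step 3.} {\it The height $t=\max\{|z|:|u|\le\frac12\}$.}

We have $t\to0$. On $\{|u|\ge\frac12\}$ we have $\e^2\Delta(1-|u|)\ge\frac34(1-|u|)$, so
\begin{equation}\label{decay}
1-u^2+\e|\nabla u|\le Ce^{-c(|z|-t)/\e}\qquad\text{for }|z|\ge t .
\end{equation}
For $b<1$ let $R=N'\cap\{|u|\le b,\ |P|\le\e\}$. By \eqref{PB}, the rest of $N'\cap\{|u|\le b\}$ has $\mu_u$-measure $O(\e)$. Blow-ups at scale $\e$ at points of $R$ are entire solutions with equality at one point in Modica's gradient estimate. By \cite{CGS}, they are one-dimensional heteroclinics.

If $t=O(\e)$, these heteroclinics have horizontal level sets. By \eqref{decay}, the integral of $\sigma_0^{-1}e(u)$ over each vertical segment through $R$ is then at most $1+o(1)$. With \eqref{tail}, this gives $m\le1$. Therefore $t/\e\to\infty$.

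Next we show that a definite part of $\Gamma$ has height comparable to $t$. The tensor $T=e(u)h-\e\,du\otimes du$ is divergence free, $T\le e(u)h$, and $\operatorname{tr}T=ne(u)+P/\e$. Since $\Delta z=O(z)$ and $\nabla^2z(\bd_z,\cdot)=0$, for small $r$ we have
\[
\langle T,\nabla^2z^2\rangle\ge2P/\e-Cz^2e(u).
\]
Let $x_0$ attain the height $t$, and put $I(\rho)=\int_{B_\rho(x_0)}z^2e(u)$. Apply Green's formula for the operator $\langle T,\nabla^2\cdot\rangle$ to $z^2$ and $\rho^2-\dist^2(x_0,\cdot)$. By \eqref{decay} we have $z^2(1-u^2)\le Ct^2$ and $\int_{B_\rho}(1-u^2)\le Ct\rho^n$. Together with \eqref{modica}, this gives
\[
\rho I'(\rho)\ge(n-C\rho^2)I(\rho)-C\e t\rho^{n+1}.
\]
Since $I(\e)\ge ct^2\e^n$ and $\e=o(t)$, we obtain $\int_Nz^2e(u)\ge ct^2$.

By \eqref{decay} and the symmetry $(y,z)\mapsto(\iota y,-z)$, it follows that $\mu_u(\{z\ge ct\})\ge c$. Taking $N'$ large and $b$ close to $1$, we get $\mu_u(R\cap\{z\ge ct\})\ge c/2$. A ball of radius $C\e$ centered in $R$ has $\mu_u$-measure $O(\e^n)$ and contains a piece of $\Gamma$ of area at least $c\e^n$. Vitali's covering lemma now gives, for one fixed $N'$ and a smaller $c>0$,
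\begin{equation}\label{high}
\Area(\Gamma\cap N'\cap\{z\ge ct\})\ge c .
\end{equation}

\medskip
\noindent{\bf Step 4.} {\it The top sheet.}

The estimates in this step are local over $\wh\Sigma\setminus Y$. Put $\vartheta=|\nabla^\Gamma z|$. Then
\begin{equation}\label{divz}
\Div_\Gamma\bd_z=-qz+O(z^2+\vartheta^2).
\end{equation}
The first variation formula for $\zeta^2z\bd_z$ and \eqref{good} give $\int_\Gamma\vartheta^2\le Ct^2$. So $\{\vartheta\ge\frac14\}$ has area $O(t^2)$. By \eqref{good} and the Cauchy--Schwarz inequality,
\[
\int_{\{\vartheta\ge1/4\}}|\nabla^\Gamma\vartheta|\le\int_{\{\vartheta\ge1/4\}}(|A|+C)=o(t).
\]
Choose a regular value $k\in(\frac14,\frac12)$ of $\vartheta$ with $\mc H^{n-1}(\{\vartheta=k\})=o(t)$. Let $\Xi$ be the projection of $\{\vartheta=k\}$ to $\wh\Sigma$. Over the complement of $\Xi$, the set $\Gamma'=\{\vartheta\le k\}$ is locally a finite union of disjoint graphs of bounded slope. Let $F$ be the top graph, and put $F=0$ where there is none. Then $F$ is invariant, $|F|\le t$, and $\int|\nabla F|^2\le Ct^2$.

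There are cutoffs that vanish near $\Xi$, tend to $1$ almost everywhere, and have gradient of $L^1$-norm $o(t)$. Using them, we see that $F/t$ subconverges in $L^1_{\rm loc}$ to a bounded function $F_\infty$, and that $\nabla F/t$ converges weakly to $\nabla F_\infty$. With the same cutoffs, apply the first variation formula on the graph of $F$ to $\varphi(y)\bd_z$, where $\varphi\in C_c^\infty(\wh\Sigma\setminus Y)$. By \eqref{divz},
\[
\int\nabla F\cdot\nabla\varphi-qF\varphi=O(\e)+O(t^2)+o(t)=o(t).
\]
Thus $F_\infty$ is a bounded invariant Jacobi function on $\wh\Sigma\setminus Y$. It extends across $Y$, which has codimension at least $2$ in $\Sigma$.

The number of sheets of $\Gamma'$, as a function of $y$, is bounded in $L^1$ and has total variation $o(t)$. So it is precompact in $L^1_{\rm loc}$, hence uniformly integrable. By \eqref{high}, the set $\{F\ge ct\}$ has measure bounded below in a fixed compact subset of $\wh\Sigma\setminus Y$. So $F_\infty\ne0$, which contradicts bumpiness.
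\end{proof}

\section{Min-max hypersurfaces crossing the stable ones}\label{sec:cross}

In this section we prove the following.

\begin{theorem}\label{cross}
There is $C_0=C_0(\mc U)$ with the following property. Let $h\in\mc U$ and $1<a<b<a+a_0$, and suppose that
\[
i_h(b)>i_h(a)+C_0b .
\]
Then there is an $(h,p)$-admissible varifold $m|\Gamma|$ with mass in $[a,b]$, where $p\le i_g(3b)$. Moreover, $\Gamma$ meets every concave domain and every strictly stable $G$-connected minimal hypersurface.
\end{theorem}

Until the last paragraph of this section, $h$ is bumpy. We fix $L\ge2b$ and put $\mc S=\mc S_L(h)$. The constant $C_0$ will not depend on $h$ or $L$.

\subsection{States and their types}

A \emph{state} is a pair $(\mu,s)$, where $\mu$ is the weight of an invariant stationary integral varifold of mass at most $b$, and $s$ is an invariant unit section with $|Ds|\le2\mu$. We metrize pairs of a measure and a section by adding a metric for weak convergence to the $L^1$ distance. The states form a compact set. A measure \emph{respects} $S\in\mc S$ if its support misses $B_r(S)\setminus S$ for some $r>0$.

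\begin{lemma}\label{respect}
\begin{itemize}
\item[(a)] Let $V_j\to V$ be integral varifolds with supports disjoint from $S\in\mc S$ and with $\|\delta V_j\|(M)\to0$. Then $V$ respects $S$.
\item[(b)] There is $r_0>0$ such that every state respecting $S\in\mc S$ has no mass in $B_{r_0}(S)\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lift $V_j$ to $\wh S\times(0,r)$ and regard the lift as a varifold in $\wh S\times(-r,r)$. A subsequence converges to a stationary integral varifold supported in $\{z\ge0\}$. Subtract the largest possible integer multiple of each component of $\wh S$. The support of the remainder contains no component of $\wh S$. By the strong maximum principle \cite{SW}, it is disjoint from $\wh S$.

(b) Otherwise there are stationary integral varifolds of bounded mass whose supports are connected, miss $S$, and have distance to $S$ tending to zero. Their limit has connected support that touches $S$. By (a) this support lies in $S$. So the approximating varifolds are eventually supported near $S$, hence in $S$, a contradiction.
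\end{proof}

We take $r_0$ smaller than the radii of the tubular neighborhoods. The \emph{type} $\ty$ of a state consists of
\begin{itemize}
\item the set $\mc S(\ty)$ of those $S\in\mc S$ that it respects;
\item for each such $S$, the multiplicity $m_S\ge0$ of $\mu$ on $S$, and the locally constant section $s_S=s|_{B_{r_0}(S)\setminus S}$.
\end{itemize}
There are finitely many types. Respecting $S$ is a closed condition by Lemma \ref{respect}(b). It is also open, because supports converge and a stationary varifold supported near $S$ lies in $S$. So the type is a locally constant function of the state.

Choose $\rho>0$ so that states of different types have distance more than $3\rho$. We say that $u\in X$ \emph{has type $\ty$} if $(\mu_u,u)$ has distance less than $\rho$ from a state of type $\ty$. For fixed $\e$ these conditions are open and mutually exclusive.

Write $\ty\preceq\ty'$ if $\mc S(\ty)\subset\mc S(\ty')$ and, for each $S\in\mc S(\ty)$, either $m_S<m_S'$ or $(m_S,s_S)=(m'_S,s'_S)$. This is a partial order. A type is \emph{marked} if $\mc S(\ty)\ne\emptyset$. Replacing $s$ by $-s$ defines the type $-\ty$.

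\begin{lemma}\label{fan}
There is a function $\sigma$ from the marked types to $\{\pm1\}$, with $\sigma(-\ty)=-\sigma(\ty)$, such that every chain $\ty_1\preceq\dots\preceq\ty_N$ of marked types with alternating signs has length $N\le C_0b$.
\end{lemma}

\begin{proof}
By the curvature bound of Lemma \ref{curv}, there are coordinate cylinders $Z_1,\dots,Z_I\cong D^n\times[-1,1]$, depending only on $\mc U$, with the following property. Each $S\in\mc S$ contains the graph of a function $f_S:D^n\to(-1,1)$ in some $Z_{i(S)}$. Trivialize $\mc L$ over each cylinder. Order $\mc S$ lexicographically by $(i(S),f_S(0))$, breaking ties arbitrarily. For each $S$, also fix a unit vector of $\mc L$ over a point of $B_{r_0}(S)\setminus S$.

If some $m_S$ is positive, take the first such $S$, and let $\sigma(\ty)$ be the sign of $s_S$ against the fixed vector. If all $m_S$ vanish, take the first $S\in\mc S(\ty)$. Then $s_S$ extends continuously over $S$, and we let $\sigma(\ty)$ be its sign on the graph of $f_S$.

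Along an alternating chain, $\sum m_S$ is nondecreasing and at most $b/a_0$. Once it is positive, it increases at every step, because otherwise $\sigma$ would not change. So it suffices to bound the length of a chain on which all $m_S$ vanish.

Let $S_k$ be the first element of $\mc S(\ty_k)$, so that $S_1\ge S_2\ge\cdots$. Let $(\mu,s)$ be a state of the last type $\ty_N$. Then $\spt\mu$ misses every $S_k$, and $s=\sigma(\ty_k)$ on the graph of $f_{S_k}$. For all but at most $I$ values of $k$ we have $i(S_k)=i(S_{k+1})$. For these $k$ the two graphs carry opposite signs. They are therefore disjoint, and $f_{S_{k+1}}<f_{S_k}$ on $D^n$. Every vertical segment between them meets $\spt\mu$, so the region between them has $\mu$-measure at least a constant $c=c(\mc U)>0$. These regions are disjoint within each cylinder. Hence $N\le I(1+b/c)$.
\end{proof}

\subsection{Monotonicity under the flow}

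Consider the gradient flow
\begin{equation}\label{pac}
\bd_tu=\Delta u-\e^{-2}W'(u).
\end{equation}
We use the following theorem of Ilmanen \cite{Ilm} and Tonegawa \cite{Ton03}; for closed manifolds see \cite{PP} and \cite[\S2.1]{CG}. Let $u_j$ solve \eqref{pac} on an open time interval, with $\e_j\to0$, $|u_j|\le2$ and bounded energy. Then, along a subsequence, $\mu_{u_j(t)}\to\mu_t$ for every $t$, where $\mu_t$ is an integral Brakke flow. By Modica--Mortola compactness and the energy identity, we may also assume that $u_j(t)\to s_t$ in $L^1$. Here $s_t$ is a unit section, it is $L^1$-continuous in $t$, and $|Ds_t|\le2\mu_t$.

\begin{lemma}\label{eternal}
Let $(\mu_t,s_t)_{t\in\mb R}$ be such a limit of invariant solutions, with mass in $[a,b]$. Suppose it stays within distance $\rho$ of the states of type $\ty_-$ for $t\ll0$, and of those of type $\ty_+$ for $t\gg0$. Then $\ty_-\preceq\ty_+$.
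\end{lemma}

\begin{proof}
As $t\to\pm\infty$, time translates subconverge to integral Brakke flows of constant mass \cite{IlmER}, which are static. The limits are therefore states of type $\ty_\pm$. By upper semicontinuity of the Gaussian density, the supports converge as well.

Let $S\in\mc S(\ty_-)$ have multiplicity $m$, and use the notation of \eqref{level}. The support of a Brakke flow avoids strict barriers \cite{IlmER,HW}. By \eqref{level}, for small $0<c_1<c_2$ the shell
\[
\big\{c_1e^{-\lambda(t-t_0)/2}\le|z|/\phi\le c_2e^{-2\lambda(t-t_0)}\big\},\qquad t\ge t_0,
\]
is such a barrier as long as it has nonempty interior.

For $t\ll0$ the flow splits into a part very close to $S$ and a part outside $B_{r_0/2}(S)$. Compare the first part with the inner boundary of the shell and let $t_0\to-\infty$. This shows that it is supported in $S$. Next use the whole shell, with $t_0\ll0$ fixed and $c_1\to0$. It follows that for all times $\mu_t=\mu_t\llcorner S+\mu_t'$, where the space-time support of $\mu'$ misses $S\times\mb R$. Both summands are integral Brakke flows.

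The mean curvature of an integral varifold is normal to it. So the constancy theorem gives $\mu_t\llcorner S=m(t)\mc H^n\llcorner S$ for almost every $t$, where $m(t)$ is a nonincreasing integer. The total mass drops by less than $a_0$, so $m(t)\equiv m$.

By Lemma \ref{respect}(a), the limits of $\mu_t'$ as $t\to\infty$ respect $S$. Hence $S\in\mc S(\ty_+)$, with multiplicity at least $m$. If the multiplicity equals $m$, all these limits miss $B_{r_0}(S)$. Then $\spt\mu'_t$ misses a fixed neighborhood $B_r(S)$ for all $t\in\mb R$. On $B_r(S)\setminus S$ the section $s_t$ is locally constant and continuous in $t$, so it does not depend on $t$. Thus $s_S$ is the same for both types.
\end{proof}

\begin{lemma}\label{mono}
There are $\e_0,\delta,T>0$ with the following property. Let $\e<\e_0$, and let $u$ be an invariant solution of \eqref{pac} on $[0,\infty)$ with $|u|\le2$ and energy in $[a,b]$. Call $t\ge2$ \emph{quiet} if the energy drops by less than $\delta$ on $[t-2,t+2]$. Then $u(t)$ has a type at each quiet time. If all times in $[2,T]$ are quiet, then the type of $u(2)$ is $\preceq$ the type of $u(t)$ for all large $t$.
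\end{lemma}

\begin{proof}
If $\e_j,\delta_j\to0$, the limit flow around quiet times is static. This proves the first statement for small $\e_0$ and $\delta$. We now fix $\delta$. The type is constant on every interval of quiet times.

Suppose the second statement fails for solutions $u_j$ with $\e_j\to0$ and $T_j\to\infty$. A $4$-separated set of times that are not quiet has at most $a_0/\delta$ elements. So, along a subsequence, all such times lie within bounded distance of times $t_j^1<\dots<t_j^k$, where $t_j^1\to\infty$ and $t_j^{l+1}-t_j^l\to\infty$. We may assume that the types on the long quiet intervals do not depend on $j$. Apply Lemma \ref{eternal} to the limit of each sequence $u_j(t_j^l+\cdot)$. Transitivity of $\preceq$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{cross}}

Choose $\e\to0$ along a sequence for which $X^c=\{E^h_\e<c\}$ satisfies $\ind X^a\le i_h(a)$ and $\ind X^b=i_h(b)$. Put $p=i_h(a)+\lfloor C_0b\rfloor$, so that $p<i_h(b)$. Since $\mc U$ is small, $p\le i_g(2b)$.

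Equation \eqref{pac} defines a smooth odd semiflow $\Phi_t$ on $X$. Each orbit eventually satisfies $|u|<2$. By the {\L}ojasiewicz--Simon inequality \cite{SimA}, the orbit of $x$ converges to a critical point $\omega(x)$. If $x\in X^b$ and $\omega(x)$ has energy at least $a$, then $\omega(x)$ has a type, which we denote by $\ty(x)$. Apply Lemma \ref{mono} from a late time on and use continuous dependence on the initial data. We obtain
\begin{equation}\label{usc}
\ty(x)\preceq\ty(x')\quad\text{for all $x'$ near $x$ for which $\ty(x')$ is defined.}
\end{equation}

\medskip
\noindent{\bf Step 1.} {\it The marked critical points carry little index.}

For a marked type $\ty$, let $\ell(\ty)$ be the greatest length of an alternating chain starting at $\ty$. Then $\ell(-\ty)=\ell(\ty)\le C_0b$. If $\ty\preceq\ty'$, then $\ell(\ty')\le\ell(\ty)$, and the inequality is strict when the signs differ.

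Let $O_0$ be the set of $x\in X^b$ whose orbit enters $X^a$. Its compact subsets flow into $X^a$, so $\ind O_0\le i_h(a)$. Let $O_k$ be the union of $O_0$ and the set of $x$ for which $\ty(x)$ is marked with $\ell(\ty(x))\le k$. By \eqref{usc}, the $O_k$ are open, and $\sigma(\ty(x))$ is continuous on $O_k\setminus O_{k-1}$. This function is odd, so $O_k\setminus O_{k-1}$ has a symmetric open neighborhood of index at most one. Hence $O=\bigcup_kO_k$ satisfies $\ind O\le p$.

\medskip
\noindent{\bf Step 2.} {\it Some unmarked critical point with energy in $[a,b]$ has $G$-index at most $p$.}

Suppose not. Each unmarked critical point has a $C^1$ local center-stable manifold of codimension greater than $p$. It contains every point whose forward orbit stays near the critical point \cite{CHT}. By compactness, every orbit starting in $X^b\setminus O$ lies in one of finitely many such manifolds at some integer time. By backward uniqueness, $D\Phi_t$ has dense range \cite{Hen}. So $X^b\setminus O$ is contained in countably many $C^1$ submanifolds of codimension greater than $p$.

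Since $\ind X^b>p$, there is an odd map into $X^b$ from a finite free $\mb Z_2$-complex of dimension $p$ with $w^p\ne0$. After subdivision we may take the map to be affine on simplices. By the Sard--Smale theorem, a generic small odd perturbation of the vertices makes it miss all these submanifolds. Then its image lies in $O$, so $\ind O>p$. This contradicts Step 1.

\medskip
\noindent{\bf Step 3.} {\it The limit.}

Let $\e\to0$. The critical points of Step 2 subconverge to an unmarked state. By Proposition \ref{mult}, its measure is that of a minimal realization $\Gamma$ of $\alpha$, with area in $[a,b]$ and local index at most $p$. Since $\Gamma$ respects no member of $\mc S$, it meets all of them, and none of its $G$-components is stable.

So each $G$-component has thin concave neighborhoods with boundary area less than $2b$. Suppose $\Gamma$ had two $G$-components, or missed a concave domain. Then Lemma \ref{sep} would give a member of $\mc S$ disjoint from $\Gamma$. Hence $\Gamma$ is $G$-connected and meets every concave domain.

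Finally, let $h\in\mc U$ be arbitrary, and choose bumpy metrics $h_j\to h$. By Lemma \ref{index}(b), the hypothesis holds for $h_j$ on intervals $[a_j,b_j]\to[a,b]$. Apply the above with $L=L_j\to\infty$ and use Lemma \ref{cpt}. A concave domain of $h$ is concave for $h_j$ when $j$ is large. A strictly stable hypersurface of $h$ is a limit of stable minimal $G$-hypersurfaces of $h_j$, by the implicit function theorem. So the limit has the required properties. \qed

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Perturbations near one-sided hypersurfaces}

Let $\Sigma$ be a $G$-connected stable minimal hypersurface of $g$. Let $\chi\not\equiv0$ be the fourth power of a smooth invariant function on $\Sigma$. Near $\Sigma$ consider
\[
g^\pm_\theta=e^{\pm2\theta\chi(y)z^2}g,\qquad\theta>0 .
\]
Then $\Sigma$ remains minimal, and $q$ changes by $\mp2n\theta\chi$. So $\Sigma$ is strictly stable for $g^+_\theta$. If $\lambda=0$, it is unstable for $g_\theta^-$.

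Assume that $\Sigma$ is $(G,1)$-sided, and regard the parameter $\tau$ of \eqref{fol} as a function near $\wh\Sigma\times\{0\}$. The function $|\tau|$ descends to $M$. In the metric $g^\pm_\theta$ the leaves have mean curvature
\begin{equation}\label{Hpert}
H=e^{\mp\theta\chi z^2}\big(\gamma(\tau)\phi\pm n\theta\,\bd_\nu(\chi z^2)\big).
\end{equation}
We have $|\bd_\nu\chi|\le C|\tau|\chi^{3/4}$. So Young's inequality gives
\begin{equation}\label{chi}
\tau\,\bd_\nu(\chi z^2)\ge c\chi\tau^2-C\tau^{10},\qquad|\bd_\nu(\chi z^2)|\le C|\tau| .
\end{equation}

In the perturbed metric put $\omega=|\nabla\tau|^{-1}$ and $Z=\omega^2\nabla\tau=\omega\nu$. For $\xi\perp\nu$ we have $\langle\nabla_\xi Z,\nu\rangle+\langle\nabla_\nu Z,\xi\rangle=0$. Hence, on any hypersurface $\Gamma$,
\begin{equation}\label{divZ}
\Div_\Gamma Z=\omega H+O(|\nabla^\Gamma\tau|^2),
\end{equation}
where $H$ is still the mean curvature of the leaves. If $\Gamma$ is minimal and close to $\Sigma$, the first variation formula for $\tau Z$ gives
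\begin{equation}\label{cacc}
\int_\Gamma|\nabla^\Gamma\tau|^2\le C\int_\Gamma\max\{-\tau H,0\}.
\end{equation}
All constants are uniform for small $\theta$.

The next argument adapts the classical height bound for stationary integral varifolds, which goes back to Almgren.

\begin{lemma}\label{slow}
Suppose $\Sigma$ does not expand to an order $j\le k_+-1$. Then, as $\theta\to0$, no sequence of $G$-connected $g^+_\theta$-minimal hypersurfaces $\Gamma\ne\Sigma$ that have bounded area and meet $\Sigma$ can converge to $\Sigma$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Suppose there is such a sequence. Put $k=k_+$ and $t=\max_\Gamma|\tau|\to0$. By hypothesis $\tau\gamma(\tau)\ge-C|\tau|^k$. So \eqref{Hpert}, \eqref{chi} and \eqref{cacc} give $\int_\Gamma|\nabla^\Gamma\tau|^2\le Ct^k$. By (O2) and the bound on area ratios,
\begin{equation}\label{morrey}
r^{-n}\int_{\Gamma\cap B_r(x)}|\nabla^\Gamma\tau|\le Ct^{k/2}r^{(1-k)/2}.
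\end{equation}

Fix an integer $N$ and put $\delta=t/(2N)$. On $\Gamma$ the function $|\tau|$ takes all values in $[0,t]$. For $1\le l\le N$, choose $x_l\in\Gamma$ with $|\tau|(x_l)=2l\delta$, and put
\[
\varphi_l=\max\big\{0,\,1-\big||\tau|-2l\delta\big|/\delta\big\}.
\]
The weighted monotonicity formula \cite[\S18]{SimG} states that, up to a fixed radius,
\[
\frac d{dr}\Big(e^{Cr}r^{-n}\int_{\Gamma\cap B_r(x_l)}\varphi_l\Big)\ge-Cr^{-n}\int_{\Gamma\cap B_r(x_l)}|\nabla^\Gamma\varphi_l| .
\]
At $r=c\delta$ the expression in parentheses is at least a positive constant independent of $N$. By \eqref{morrey} and $k\ge3$, its decrease from there on is at most $C_Nt^{1/2}|\log t|$, which tends to zero. So eventually $\int_\Gamma\varphi_l\ge c$, with $c$ independent of $N$. The sets $\{\varphi_l>0\}$ are disjoint. Hence $\Area(\Gamma)\ge cN$, which is impossible for large $N$.
\end{proof}

\begin{lemma}\label{fast}
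Suppose $\Sigma$ expands to an order $j\le k_--2$. Then, as $\theta\to0$, no sequence of $G$-connected $g^-_\theta$-minimal hypersurfaces $\Gamma\ne\Sigma$ with bounded area and local index at most $p$ can converge to $\Sigma$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Here $j=4$ and $k_-\ge6$. Suppose there is such a sequence. Put $t=\max_\Gamma|\tau|$ and $\beta=\theta t+t^3$. By \eqref{Hpert}, \eqref{chi} and \eqref{cacc}, on $\{|\tau|\le t\}$ we have
\begin{equation}\label{Hfast}
-\tau H\ge c(\theta\chi\tau^2+\tau^4),\qquad|H|\le C\beta,\qquad\int_\Gamma|\nabla^\Gamma\tau|^2\le Ct\beta .
\end{equation}

Lift $\Gamma$ to $\wh\Sigma\times(-r,r)$. As in Lemma \ref{cpt}, the convergence is smooth off a finite union $Y$ of orbits. The heights of the sheets, divided by $t$, subconverge to bounded invariant Jacobi functions. These extend across $Y$ and are multiples of $\phi$.

The distance $d$ to $\Sigma$ satisfies $\Delta_\Gamma d^2\ge-Cd^2$, by the computation in \eqref{divz}. So the mean value inequality gives $t^2\le C\int_\Gamma d^2$. Since $\Gamma$ has little area near $Y$, not all the limits vanish. By the symmetry $(y,z)\mapsto(\iota y,-z)$, the top limit is a positive multiple of $\phi$.

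Fix a large $R$. Choose a maximal disjoint family of tubes $B_{Rt}(G\cdot x)$ in which $\Gamma$ is unstable. There are at most $p$ of them. Around every point outside the doubled tubes, $\Gamma$ is stable in a ball of radius $Rt$. It lies within $Ct$ of $\Sigma$, so the sheeting theorem of \cite{SS} shows that it is graphical there with slope at most one. By (O1), there is a cutoff $0\le\zeta\le1$ on $\wh\Sigma$ that vanishes near the projections of the doubled tubes and satisfies
\[
\int(1-\zeta)\to0,\qquad\int|\nabla\zeta|\le Ct^{k_--2}\le Ct^4 .
\]

Over $\{\zeta>0\}$ the top sheet $\Gamma^+$ is smooth and has no boundary. The first variation formula on $\Gamma^+$ for $\zeta Z$, together with \eqref{divZ} and \eqref{Hfast}, gives
\[
\int_{\Gamma^+}\zeta\omega H=O(t\beta)+O(t^4)=o(\beta).
\]
On the other hand, $\tau/t$ converges on $\Gamma^+$ to a positive constant, locally uniformly off $Y$. By the first two inequalities in \eqref{Hfast}, the integral is at most $-c\beta$. This is a contradiction.
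\end{proof}

\subsection{Proof of Theorem \ref{main}}

Case (ii) is contained in case (iii). Suppose the conclusion fails. Choose $\Lambda>1$ larger than the area of every $G$-connected minimal realization of $\alpha$. If $\alpha=0$, take it also larger than the area of every exceptional hypersurface.

\medskip
\noindent{\bf Step 1.} {\it A discrete set of values.}

Let $\mc I$ be the set of $G$-connected stable minimal hypersurfaces of $g$ that meet every stable minimal $G$-hypersurface. The set $\mc I\cap\mc S_L(g)$ is closed in $\mc S_L(g)$, and its points are isolated in $\mc S_L(g)$ by Lemma \ref{curv}. So it is finite, and $\mc S_L(g)\setminus\mc I$ is compact. Put
\[
\mc V=\{m\Area(\Sigma):m\in\mb N,\ \Sigma\in\mc I\cap\mc S_\Lambda(g)\}\cup\tfrac{a_0}2\mb N .
\]
This is a finite union of arithmetic progressions.

\begin{claim}
For each $L>\Lambda$ there are $\eta_0>0$ and a function $f$ as in Lemma \ref{index}(c) such that
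\[
i_{g_\eta}(b)\le i_{g_\eta}(a)+C_0L
\]
whenever $0\le\eta\le\eta_0$ and $[a,b]\subset(\Lambda,L)\setminus\mc V$.
\end{claim}

\medskip
\noindent{\bf Step 2.} {\it Proof of the Claim.}

By compactness, there is a finite family $\mc P_0$ of $G$-connected stable minimal hypersurfaces, none in $\mc I$, such that each member of $\mc S_L(g)\setminus\mc I$ misses one of them. Put $\mc P=\mc P_0\cup(\mc I\cap\mc S_L(g))$. Choose $f$ with support disjoint from all members of $\mc P$.

By unique continuation, each $S\in\mc P$ contains an orbit that lies on no other member. Choose a smooth invariant function $\psi_S$, supported close to this orbit, that has the form $\chi z^2$ near $S$. Put
\[
h_{\eta,\theta}=\exp\Big(2\eta f+2\theta\sum_{S\in\mc P}\pm\psi_S\Big)\,g .
\]
We take the minus sign exactly when $S\in\mc I$ is $(G,1)$-sided and expands to an order at most $k_--2$. Near each $S\in\mc P$ this metric is the metric $g^\pm_\theta$ of the previous subsection.

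Suppose the Claim fails for $\eta_l\to0$ and intervals $[a_l,b_l]$. Fix $l$. By Lemma \ref{index}(b), Theorem \ref{cross} applies to $h_{\eta_l,\theta}$ for small $\theta>0$, on intervals tending to $[a_l,b_l]$. It gives admissible varifolds supported on hypersurfaces $\Gamma_{l,\theta}$, with local index bounded in terms of $L$. By Lemma \ref{cpt}, as $\theta\to0$ they subconverge to an admissible varifold $m_l|\Gamma_l|$ of $g_{\eta_l}$ with mass in $[a_l,b_l]$. As $l\to\infty$, these subconverge to an admissible varifold $m|\Sigma|$ of $g$ with mass in $[\Lambda,L]$.

By the choice of $\Lambda$ we have $m\ge2$, so $\Sigma$ is stable. The members of $\mc P_0$ are strictly stable for $h_{\eta_l,\theta}$, so $\Sigma$ meets all of them. Hence $\Sigma\in\mc I$. Likewise, $\Sigma$ meets every concave domain of $g$.

Since $f=0$ near $\Sigma$, the varifold $m_l|\Gamma_l|$ is admissible for $g$ itself when $l$ is large. Again $m_l\ge2$, so $\Gamma_l\in\mc S_L(g)$. As $\Sigma$ is isolated in $\mc S_L(g)$, we get $\Gamma_l=\Sigma$ for large $l$. Fix such an $l$. Then $m_l\Area(\Sigma)\notin\mc V$, and so $\Area(\Sigma)>\Lambda$.

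Thus $\Sigma$ does not realize $\alpha$. Hence $m_l$ is even and $\alpha=0$. In case (i) this already proves the Claim.

If $\alpha=0$, then $\Sigma$ is $(G,1)$-sided by Lemma \ref{twosided}. It is not exceptional, since its area exceeds $\Lambda$. Two cases remain.
\begin{itemize}
\item $\Sigma$ does not expand to an order at most $k_+-1$. Then it is strictly stable for $h_{\eta_l,\theta}$. By Theorem \ref{cross}, $\Gamma_{l,\theta}$ meets both $\Sigma$ and the concave complement of a thin neighborhood of $\Sigma$. As $\theta\to0$, this contradicts Lemma \ref{slow}.
\item $\Sigma$ expands to an order at most $k_--2$. Then it is unstable for $h_{\eta_l,\theta}$ and does not realize $\alpha$, so it supports no admissible varifold. Hence $\Gamma_{l,\theta}\ne\Sigma$, which contradicts Lemma \ref{fast}.
\end{itemize}
This proves the Claim.

\medskip
\noindent{\bf Step 3.} {\it Counting.}

Let $d_1<d_2<\cdots$ be the midpoints of those components of $\mb R\setminus\mc V$ that lie in $(\Lambda,\infty)$. Fix $k$, and let $v$ be the point of $\mc V$ between $d_k$ and $d_{k+1}$. Apply the Claim with $L=d_{k+1}+1$. We have $E_\e^{g_\eta}\le e^{(n+1)\eta}E_\e^g$. So, for small $\eta>0$,
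\begin{align*}
i_g(d_{k+1})&\le i_{g_\eta}\big(e^{(n+1)\eta}d_{k+1}\big)\\
&\le i_{g_\eta}(v+c_1\eta/2)+C_0L&&\text{by the Claim,}\\
&\le i_g(v-c_1\eta/2)+1+C_0L&&\text{by Lemma \ref{index}(c),}\\
&\le i_g(d_k)+1+2C_0L&&\text{by the Claim with }\eta=0 .
\end{align*}
The resulting bound does not involve $f$ or $\eta$. Since $k\le Cd_k$, summation gives $i_g(d_k)\le Cd_k^2$. This contradicts Lemma \ref{index}(a) and proves the theorem. \qed

\begin{thebibliography}{99}
\small

\bibitem{CGS} L. Caffarelli, N. Garofalo, F. Seg\`ala, \emph{A gradient bound for entire solutions of quasi-linear equations and its consequences}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CGM} R. Caju, P. Gaspar, J. Marx-Kuo, \emph{Equivariant Allen--Cahn solutions and the existence of cohomogeneity $2$ minimal surfaces}, arXiv:2607.21789.

\bibitem{CG} J. Chen, P. Gaspar, \emph{Mean curvature flow and low energy solutions of the parabolic Allen--Cahn equation on the three-sphere}, arXiv:2107.09140.

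\bibitem{CHT} X.-Y. Chen, J. Hale, B. Tan, \emph{Invariant foliations for $C^1$ semigroups in Banach spaces}, J. Differential Equations 139 (1997).

\bibitem{CL} O. Chodosh, C. Li, \emph{Stable minimal hypersurfaces in $\mb R^4$}, Acta Math. 233 (2024).

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter, D. Stryker, \emph{Stable minimal hypersurfaces in $\mb R^5$}, arXiv:2401.01492.

\bibitem{CM} O. Chodosh, C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020).

\bibitem{CMarea} O. Chodosh, C. Mantoulidis, \emph{Minimal hypersurfaces with arbitrarily large area}, arXiv:1901.05893.

\bibitem{Fan} K. Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. 56 (1952).

\bibitem{FCS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

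\bibitem{GG} P. Gaspar, M. Guaraco, \emph{The Allen--Cahn equation on closed manifolds}, Calc. Var. PDE 57 (2018).

\bibitem{Gua} M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018).

\bibitem{GL} M. Guaraco, S. Lynch, \emph{Plateau's problem via the Allen--Cahn functional}, Calc. Var. PDE 63 (2024).

\bibitem{Hen} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HW} O. Hershkovits, B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. 31 (2023).

\bibitem{HLW} H. Hong, H. Li, G. Wang, \emph{The stable Bernstein theorem in $\mb R^7$}, arXiv:2609.15720.

\bibitem{HT} J. Hutchinson, Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. PDE 10 (2000).

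\bibitem{Ilm} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993).

\bibitem{IlmER} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).

\bibitem{IMN} K. Irie, F. C. Marques, A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018).

\bibitem{LW} X. Li, T. Wang, \emph{Infinite existence of equivariant minimal hypersurfaces}, arXiv:2604.13422.

\bibitem{Liu} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, \emph{Sheeting property and rigidity for stable solutions to the Allen--Cahn equation}, arXiv:2610.08499.

\bibitem{LS} Z. Liu, J. Sun, \emph{Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations 172 (2001).

\bibitem{MN} F. C. Marques, A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017).

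\bibitem{Maz} L. Mazet, \emph{Stable minimal hypersurfaces in $\mb R^6$}, arXiv:2405.14676.

\bibitem{Mon} R. Montezuma, \emph{Min-max minimal hypersurfaces in non-compact manifolds}, J. Differential Geom. 103 (2016).

\bibitem{PP} A. Pisante, F. Punzo, \emph{Allen--Cahn approximation of mean curvature flow in Riemannian manifolds II: Brakke's flows}, Commun. Contemp. Math. 17 (2015).

\bibitem{SS} R. Schoen, L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{Sharp} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017).

\bibitem{SimA} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{SimG} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

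\bibitem{SW} B. Solomon, B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989).

\bibitem{Song} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023).

\bibitem{Song2} A. Song, \emph{A dichotomy for minimal hypersurfaces in manifolds thick at infinity}, arXiv:1902.06767.

\bibitem{StS} J. Stevens, A. Sun, \emph{Existence of minimal hypersurfaces with arbitrarily large area and possible obstructions}, arXiv:2112.02389.

\bibitem{Ton03} Y. Tonegawa, \emph{Integrality of varifolds in the singular limit of reaction-diffusion equations}, Hiroshima Math. J. 33 (2003).

\bibitem{Ton05} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. 13 (2005).

\bibitem{TW} Y. Tonegawa, N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012).

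\bibitem{Windex} T. Wang, \emph{Equivariant Morse index of min-max $G$-invariant minimal hypersurfaces}, Math. Ann. 389 (2024).

\bibitem{Wdens} T. Wang, \emph{Generic density of equivariant min-max hypersurfaces}, J. Funct. Anal. (2025).

\bibitem{Wmult} T. Wang, \emph{Multiplicity one for equivariant min-max theory in prescribed homology classes}, arXiv:2601.09884.

\bibitem{Wh} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010).

\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014).

\bibitem{Wong} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).

\bibitem{Yau} S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982.

\bibitem{Zhou} X. Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. 192 (2020).

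\end{thebibliography}

\end{document}
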